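# Optimal Rate and Minimal Smoothing for the Bootstrap in Logistic Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** In logistic regression, the discreteness of the response can prevent the Bootstrap from improving on the normal approximation. Das and Das (2020) proved that their perturbation Bootstrap, PEBBLE, has error $o_p(n^{-1/2})$ once Gaussian noise of variance $b_n^2\gg n^{-1/\max\{p+1,4\}}\log n$ is added to the studentized estimator. We treat every bounded $b_n\ge0$ and remove their non-degeneracy condition. Under their moment condition on the design, and with four moments for the weights, the error is at most a constant times
$$n^{-1}+b_n^2n^{-1/2}+n^{-1/2}e^{-cnb_n^2}.$$
In total variation the last term becomes $e^{-cnb_n^2}$. For designs in the unit ball and non-lattice weights one may take $c=2\pi^2$, both over convex sets and in total variation. In the worst case, no estimator of the sampling distribution improves on these rates. We also give a necessary and sufficient condition on the design and on $b_n\to0$ for second order correctness over convex sets.

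## 1. Introduction

The logistic model is the usual way of relating a binary response to covariates. The responses $y_1,\dots,y_n\in\{0,1\}$ are independent, the design vectors $x_1,\dots,x_n\in\mathbb R^p$ are non-random, and
$$\mathbf P(y_i=1)=\mu_i=g(x_i'\beta),\qquad g(z)=e^z/(1+e^z).$$
The maximum likelihood estimator $\hat\beta_n$ solves $\sum_i\{y_i-g(x_i't)\}x_i=0$. Its asymptotic normality is classical (Fahrmeir and Kaufmann (1985)). First order Bootstrap theory can be found in Claeskens et al. (2003) and, for growing dimension, in Choudhury and Das (2026).

A Bootstrap is second order correct (SOC) if its error is $o_p(n^{-1/2})$. Lattice structure has long been known to obstruct this (Esseen (1945), Singh (1981)). For Student's statistic with iid data, three moments and a non-lattice distribution suffice (Bloznelis and Putter (2003)). For means of iid lattice vectors, Babu and Singh (1989) restored the one-term Edgeworth expansion by a perturbation of size $n^{-1/2}$ built from a basis of the lattice. Bobkov and Marsiglietti (2019) proved local limit theorems with noise of that size. Lahiri (1993) used Gaussian smoothing to Bootstrap a studentized lattice mean. Edgeworth expansions for conditional distributions in logistic regression were studied by Kong and Levin (1996).

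The closest work is Das and Das (2020), hereafter DD, which we cite in its arXiv version. Write $\varepsilon_i=y_i-\mu_i$. Their main result, Theorem 3, shows that PEBBLE with smoothing level $b_n$ is SOC under three assumptions:

1. $n^{-1}\sum|x_i|^6=O(1)$.
2. The vectors formed by $\varepsilon_ix_i$ and the distinct entries of $(\varepsilon_i^2-\mathbf E\varepsilon_i^2)x_ix_i'$ have an average covariance matrix with a positive definite limit.
3. $b_n=O(n^{-d})$ for some $d>0$, and $b_n^2\gg n^{-1/\max\{p+1,4\}}\log n$.

The second assumption fails at $\beta=0$, and in every model with an intercept and a 0–1 covariate. The third requires noise far larger than the lattice spacing $n^{-1/2}$. No rate beyond $o_p(n^{-1/2})$ is given.

We replace the second assumption by non-singularity of the Fisher information, and we bound the error for every bounded $b_n$, including $b_n=0$. The rate $n^{-1}$ is attained, even in total variation, with $b_n^2$ of order $n^{-1}\log n$ in every dimension. We then prove a matching minimax lower bound, and we characterize the designs and smoothing levels for which SOC holds.

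The proofs expand only the low-frequency part of the law of the pivot. Integration by parts shows that only frequencies along the score matter, so the variance estimate need not be smoothed. The principle that smooth test functions need no Cramér condition is due to Götze and Hipp (1978). The principle that regularity of the leading component can suffice appears in Hall (1987) and Bai and Rao (1991).

Section 2 recalls the method, Section 3 states the results, Section 4 contains the proofs, and Section 5 concludes.

## 2. Description of PEBBLE

The definitions in this section are those of DD. Let $G_1^*,\dots,G_n^*$ be iid copies of a non-negative, non-degenerate variable $G^*$, independent of the data. The weights $w_i=G_i^*/\mathbf EG^*-1$ are required to satisfy $\mathbf Ew_i^2=\mathbf Ew_i^3=1$. An example is $G^*\sim\mathrm{Beta}(1/2,3/2)$. With $\hat\varepsilon_i=y_i-g(x_i'\hat\beta_n)$, the Bootstrap estimator $\hat\beta_n^*$ solves
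$$\sum_i\hat\varepsilon_iw_ix_i+\sum_i\{g(x_i'\hat\beta_n)-g(x_i't)\}x_i=0 .$$

Put $a_i=n^{-1/2}x_i$. Let $L,\hat L,L^*$ be the values of $\sum g'(x_i't)a_ia_i'$ at $t=\beta,\hat\beta_n,\hat\beta_n^*$. Let $\hat M=\sum\hat\varepsilon_i^2a_ia_i'$ and $M^*=\sum\hat\varepsilon_i^2w_i^2a_ia_i'$. Writing $b=b_n$, the pivots are
$$\check H_n=\hat M^{-1/2}\{\sqrt n\,\hat L(\hat\beta_n-\beta)+bZ\},\qquad 
\check H_n^*=M^{*-1/2}\{\sqrt n\,L^*(\hat\beta_n^*-\hat\beta_n)+bZ^*\}.$$
Here $Z$ and $Z^*$ are standard normal vectors independent of everything else. A pivot is set to zero when it is undefined. The symbol $\mathbf P_*$ denotes probability given the data.

## 3. Main Results

Let $r_k=\sum_i|a_i|^k$. Throughout, $p$ is fixed and, for a constant $\kappa$,
$$r_2\le\kappa,\qquad\lambda_{\min}(L)\ge1/\kappa,\qquad0\le b\le\kappa. \tag{C}$$

We use three classes of subsets of $\mathbb R^p$:

- $\mathcal B_p$ is the class of all Borel sets.
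- $\mathcal C_p$ is the class of convex Borel sets.
- $\mathcal A_p$ is the class of Borel sets with $\Phi((\partial B)^\epsilon)\le\kappa\epsilon$ for all $\epsilon>0$. Here $\Phi$ is the standard normal law and $(\partial B)^\epsilon$ is the $\epsilon$-neighbourhood of the boundary.

For large $\kappa$, the class $\mathcal A_p$ contains $\mathcal C_p$ and any given class admitted by DD. For a class $\mathcal D$, define
$$\Delta_n(\mathcal D)=\sup_{B\in\mathcal D}\big|\mathbf P_*(\check H_n^*\in B)-\mathbf P(\check H_n\in B)\big| .$$
The two rates of interest are
$$\mathsf R_n(c)=\frac1n+\frac{b^2}{\sqrt n}+\frac{e^{-cnb^2}}{\sqrt n},\qquad 
\mathsf R_n^{TV}(c)=\frac1n+\frac{b^2}{\sqrt n}+e^{-cnb^2}.$$

### 3.1. Rate of Bootstrap Approximation

Let $\ell_n=\sum_i\mathbf E\min_{k=3,4}\{|a_i|(1+|w_i|)\}^k$.

**Theorem 1.** *Assume (C).*

*(a) There are $C,c>0$, depending only on $p$, $\kappa$ and the law of $G^*$, such that for all $n$,*
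$$\mathbf E\Delta_n(\mathcal A_p)\le C\big(\ell_n+r_6^{1/2}+b^2r_4^{1/2}+r_3e^{-cb^2/r_3^2}\big),$$
$$\mathbf E\Delta_n(\mathcal B_p)\le C\big(\ell_n+r_6^{1/2}+b^2r_4^{1/2}+e^{-cb^2/r_3^2}\big).$$

*(b) Suppose $n^{-1}\sum|x_i|^6=O(1)$. Then $\Delta_n(\mathcal A_p)=o_p(n^{-1/2})$ whenever $b\to0$ and $nb^2\to\infty$. If also $\mathbf EG^{*4}<\infty$, then for some $C,c>0$ and all $b$,*
$$\mathbf E\Delta_n(\mathcal A_p)\le C\,\mathsf R_n(c),\qquad\mathbf E\Delta_n(\mathcal B_p)\le C\,\mathsf R_n^{TV}(c).$$

*(c) Suppose only that $n^{-1}\sum|x_i|^3=O(1)$ and $\max_i|x_i|=o(n^{1/3})$. Then $\Delta_n(\mathcal A_p)=o_p(n^{-1/2})$ whenever $nb^2\to\infty$ and $b^2=O(n^{-1/6})$.*

Part (b) contains Theorem 3(b) of DD, because their assumptions imply (C) for large $n$. With four moments for $G^*$, it gives the total variation error $O_p(n^{-1})$ for $C_1n^{-1}\log n\le b^2\le n^{-1/2}$, where $C_1$ is a large constant.

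### 3.2. Optimality of the Rate

We call $G^*$ non-lattice if $|\mathbf Ee^{\mathrm itG^*}|<1$ for all $t\neq0$.

**Theorem 2.** *(a) Assume (C) and $\max_i|x_i|\le X$. Let $G^*$ be non-lattice with $\mathbf EG^{*4}<\infty$. Then*
$$\mathbf E\Delta_n(\mathcal C_p)\le C\,\mathsf R_n(2\pi^2/X^2),\qquad\mathbf E\Delta_n(\mathcal B_p)\le C\,\mathsf R_n^{TV}(2\pi^2/X^2),$$
*where $C$ depends only on $p,\kappa,X$ and the law of $G^*$.*

*(b) Let $x_i$ run cyclically through the standard basis vectors $e_1,\dots,e_p$. There is $c>0$ such that for all large $n$, all $0\le b\le1$, and every probability measure $\tilde P$ computed from the data,*
$$\sup_{\beta\in[-2,2]^p}\mathbf E_\beta\sup_{B\in\mathcal C_p}\big|\tilde P(B)-\mathbf P_\beta(\check H_n\in B)\big|\ge c\,\mathsf R_n(2\pi^2).$$
*With $\mathcal B_p$ in place of $\mathcal C_p$, the lower bound is $c\,\mathsf R_n^{TV}(2\pi^2)$.*

The design in (b) satisfies (a) with $X=1$. PEBBLE is therefore minimax up to a constant factor at every smoothing level $b\le1$.

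**Remark 3.1.** For this design, the minimax error over convex sets is $O(n^{-1})$ exactly when
$$nb^2\ge\frac{\log n}{4\pi^2}-O(1)\qquad\text{and}\qquad b^2=O(n^{-1/2}).$$
The range of $b$ allowed by DD lies outside this window. In their range, no method has worst-case error $O(n^{-3/4})$.

### 3.3. Criterion for Second Order Correctness

Some designs need no smoothing at all. The next theorem decides the question for each sequence of designs.

**Theorem 3.** *Assume (C), $n^{-1}\sum|x_i|^6=O(1)$, $b\to0$, and that $G^*$ is non-lattice. Then $\Delta_n(\mathcal C_p)=o_p(n^{-1/2})$ if and only if, for every $K>1$,*
$$\sup_{1/K\le|t|\le K}\ e^{-nb^2|t|^2/2}\prod_{i=1}^n\big|1-\mu_i+\mu_ie^{\mathrm it'x_i}\big|\longrightarrow0. \tag{3.1}$$

**Remark 3.2.** If the $j$th covariate is integer valued, as an intercept is, the product equals one at $t=2\pi e_j$. SOC is then equivalent to $nb^2\to\infty$. DD (Theorem 2) proved failure for $b=0$ and $p=1$ under further conditions.

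At the other extreme, fix $\beta$ and let the $x_i$ be iid with six moments, with $t'x_1$ non-lattice for every $t\ne0$. The product is at most $\exp\{-2\sum\mu_i(1-\mu_i)\sin^2(t'x_i/2)\}$. By the uniform law of large numbers, (3.1) then holds with $b=0$ for almost every design sequence.

## 4. Proof of the Results

### 4.1. Notations

We write $\langle x\rangle=1+|x|$, and $\|\cdot\|_1$ for the $L^1$ or total variation norm. A density is identified with its measure, and $\widehat\nu(t)=\int e^{\mathrm it'x}\nu(dx)$. The constants $C,c>0$ may change from line to line. They may depend on the order of a derivative and on an arbitrary decay exponent $k$.

Fix a smooth even function $\chi_0:\mathbb R\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$. Let $k_T$ be the kernel with Fourier transform $\chi_0(|t|/T)$. We use the elementary bound
$$\langle x\rangle^k|q(x)|\le C\max_{|\gamma|\le k}\int|\partial^\gamma\widehat q\,|. \tag{4.1}$$

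For a Borel set $B$, put $j_T(x)=\{1+T\operatorname{dist}(x,\partial B)\}^{-3}$. Convex sets satisfy $\Phi((\partial B)^\epsilon)\le C\epsilon$ (Bhattacharya and Ranga Rao (1986), Section 3). Translating and summing over unit cubes gives $\int_{(\partial B)^\epsilon}\langle x\rangle^{-p-1}dx\le C\epsilon$ for these sets. Integrating over $\epsilon$,
$$\int j_T\,d\Phi\le\frac CT\quad(B\in\mathcal A_p),\qquad\int j_T(x)\langle x\rangle^{-p-1}dx\le\frac CT\quad(B\in\mathcal C_p). \tag{4.2}$$

Put $\rho=r_3$ and $\sigma_i^2=\mu_i(1-\mu_i)$. By Hölder's inequality,
$$cn^{-1}\le\rho^2\le\kappa r_4,\qquad r_4^2\le\kappa r_6,\qquad\max_i|a_i|\le\rho^{1/3}.$$
Theorem 1(a) is thus trivial unless $\rho$ is small, and $\rho\to0$ in the other statements. We assume from now on that $\rho$ is below a sufficiently small constant.

The two pivots are treated together.

- **Case O (original).** Put $\omega_i=\varepsilon_i$, $\beta_0=\beta$ and $\alpha_i=|a_i|$.
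- **Case B (Bootstrap).** Fix data for which $\hat\beta_n$ exists and $\hat L,\hat M\ge(2\kappa)^{-1}I$. Work under $\mathbf P_*$, with $\omega_i=\hat\varepsilon_iw_i$, $\beta_0=\hat\beta_n$ and $\alpha_i=|a_i|(1+|w_i|)$. All bounds are uniform over such data.

In either case, $\mathsf H_b$ denotes the pivot, $P_b$ its law, and $\mathsf M$ its variance estimate ($\hat M$ or $M^*$). We write $Z$ for its noise vector. Put $\ell=\sum\mathbf E\min(\alpha_i^3,\alpha_i^4)$. Then $\mathbf E\alpha_i^3\le C|a_i|^3$ and $r_4\le\ell\le C\rho$, with $\ell=r_4$ in Case O and $\ell=\ell_n$ in Case B. Define
$$S=\sum\omega_ia_i,\quad\Sigma=\operatorname{Var}S,\quad\Gamma=\sum\mathbf E\omega_i^3\,a_i^{\otimes3},\quad U_0=\sum(\omega_i^2-\mathbf E\omega_i^2)a_ia_i' .$$
We write $\Gamma[z]=\sum\mathbf E\omega_i^3(a_i'z)a_ia_i'$. Further let
$$d_i(\theta)=g(x_i'\beta_0+a_i'\theta)-g(x_i'\beta_0),\qquad m(\theta)=\sum d_i(\theta)a_i,$$
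$$J=\nabla m(0),\qquad Q[s,s]=\nabla^2m(0)[J^{-1}s,J^{-1}s].$$
The estimating equation is $m(\theta)=S$, where $\theta$ is $\sqrt n(\hat\beta_n-\beta)$ or $\sqrt n(\hat\beta_n^*-\hat\beta_n)$. The eigenvalues of $\Sigma$ and $J$ lie in $[c,C]$, and $|\Gamma|+|Q|\le C\rho$.

Finally, let $R=(\log\rho)^2$, let $\delta>0$ be a small constant, and put $\Omega=\{(s,u):|s|\le2R,\ |u|\le2\delta\}$. The symbol $\mathcal O(\epsilon)$ denotes a smooth function on $\Omega$ each of whose derivatives, including that of order zero, is bounded by $C\epsilon\langle s\rangle^C$.

### 4.2. Auxiliary Lemmas

The first lemma reduces the pivot to a smooth function of finitely many sums.

**Lemma 1.** *There are a vector $U=\sum\zeta_i$ of bounded dimension, whose first block is $U_0$, and non-random functions $N(s)$, $M(s,u)$ with the following properties.*

*(i) Each $\zeta_i$ is a centred function of $\omega_i$ with $|\zeta_i|\le C\alpha_i^2$. In Case O it is $\varepsilon_i$ times a non-random vector.*

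*(ii) With $\Xi[z]=\sum(a_i'z)\mathbf E(\omega_i\zeta_i)$,*
$$N(s)=s+\tfrac12Q[s,s]+\mathcal O(r_4),\qquad M(s,u)=\Sigma+u_0+\mathcal O(r_4)+\mathcal O(\rho^{1/3})u,$$
$$\partial_uM(s,0)\,\Xi[z]=\Gamma[z]+\mathcal O(r_4)z .$$

*(iii) If $(S,U)\in\Omega$, the estimator exists, $|\theta|\le C|S|$, the eigenvalues of $\mathsf M$ lie in $[c,C]$, and*
$$\big|\mathsf H_b-M(S,U)^{-1/2}\{N(S)+bZ\}\big|\le C\rho^3\langle Z\rangle .$$

*(iv) The event $\mathcal G=\{|S|\le R,\ |U|\le\delta,\ \max_i\alpha_i\le1\}$ has probability at least $1-C\ell$.*

*Proof.* All derivatives of $g$ are bounded. Hence $|\nabla^2m|\le C\rho$, and $|\nabla^jm|\le Cr_4$ for $j\ge3$. By the contraction principle and the inverse function theorem, $m$ has an inverse $\theta(s)$ on $|s|\le c/\rho$, with $|\theta(s)|\le C|s|$ and bounded derivatives of all positive orders. The solution is unique because $\nabla m$ is positive definite everywhere.

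The identity $J\theta=s-\{m(\theta)-J\theta\}$ gives $\theta(s)=J^{-1}s+\mathcal O(\rho)$. With $\theta=\theta(s)$, define
$$N(s)=\nabla m(\theta)\theta=s+\int_0^1\vartheta\,\nabla^2m(\vartheta\theta)[\theta,\theta]\,d\vartheta .$$
This has the stated expansion, and $\mathsf H_b=\mathsf M^{-1/2}\{N(S)+bZ\}$.

In Case B, take $U=U_0$ and $M=\Sigma+u_0$. Then $\mathsf M=M(S,U)$ exactly.

In Case O, we have $\varepsilon_i^2-\sigma_i^2=(1-2\mu_i)\varepsilon_i$ and
$$\hat M=\Sigma+U_0+\sum d_i(\theta)^2a_ia_i'-2\sum\varepsilon_id_i(\theta)a_ia_i' .$$
For $1\le j\le11$, let $U_j$ be the homogeneous polynomial, with symmetric matrix values,
$$U_j(\theta)=\frac{\rho^{-j/3}}{j!}\sum_i\varepsilon_i\,g^{(j)}(x_i'\beta)(a_i'\theta)^ja_ia_i' .$$
We regard it as a vector of coefficients. Its summands are $O(|a_i|^2)$, since $|a_i|\le\rho^{1/3}$. Take $U=(U_0,\dots,U_{11})$ and
$$M(s,u)=\Sigma+u_0+\sum_id_i(\theta(s))^2a_ia_i'-2\sum_{j=1}^{11}\rho^{j/3}u_j(\theta(s)).$$
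The zeroth block of $\Xi$ is $\Gamma$, and its $j$th block is $O(\rho^{-j/3}r_4)$. This proves (i) and (ii). Taylor's formula gives $|\hat M-M(S,U)|\le C(\rho^{1/3}R)^{12}$, which proves (iii).

For (iv), first note that $\mathbf P(\max_i\alpha_i>1)\le\ell$. Since $\omega_i$ is centred, for $|z|\le1$ we have
$$\mathbf E[e^{\omega_ia_i'z};\alpha_i\le1]\le1+C|a_i|^2 . \tag{4.3}$$
Thus $\mathbf P(|S|>R,\ \max_i\alpha_i\le1)\le Ce^{-cR}\le C\ell$. The truncated vectors $\tilde\zeta_i=\zeta_i1(\alpha_i\le1)$ satisfy $\sum\mathbf E|\tilde\zeta_i|^2\le C\ell$ and $\sum|\mathbf E\tilde\zeta_i|\le C\ell$. Chebyshev's inequality completes the proof. ∎

For complex $\tau$ with $|\operatorname{Im}\tau|\le1$ and real $v$, put $\tau_1=\operatorname{Re}\tau$ and $\lambda=1+|\tau|+|v|^{1/2}$. Define
$$\varphi(\tau,v)=\mathbf E\big[e^{\mathrm i\tau'S+\mathrm iv'U};\max_i\alpha_i\le1\big],\qquad
\varphi^E(\tau,v)=e^{-\tau'\Sigma\tau/2}\Big\{1-\frac{\mathrm i}6\Gamma[\tau,\tau,\tau]-v'\Xi[\tau]\Big\}.$$
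We say that *Case B′* holds if, in Case B, $G^*$ is non-lattice and $\rho=O(n^{-1/2})$.

**Lemma 2.** *We always have $|\varphi-\varphi^E|\le C\ell\lambda^6$. If $|\tau_1|\le c/\rho$ and $|v|\le|\tau_1|^{3/2}$, then*
$$|\varphi-\varphi^E|\le C\ell e^{-c|\tau_1|^2}. \tag{4.4}$$
*In Case B′, (4.4) extends to $|\tau_1|\le K\sqrt n$ for each fixed $K$ and large $n$, with constants depending on $K$.*

*Proof.* Write $\varphi=\prod\varphi_i$. Let $\Sigma_i,\Gamma_i,\Xi_i$ be the summands of $\Sigma,\Gamma,\Xi$, and put $\varphi_i^0=e^{-\tau'\Sigma_i\tau/2}$. We expand the exponential when $\lambda\alpha_i\le1$, and bound all terms separately otherwise. This gives
$$\varphi_i-\varphi_i^0=-\frac{\mathrm i}6\Gamma_i[\tau,\tau,\tau]-v'\Xi_i[\tau]+O\big(\mathbf E\min\{(\lambda\alpha_i)^3,(\lambda\alpha_i)^4\}\big).$$
In particular, $|\varphi_i-\varphi_i^0|\le C\lambda^3|a_i|^3$.

By (4.3), both $|\varphi_i|$ and $|\varphi_i^0|$ are at most $e^{C|a_i|^2}$. Both are also at most
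$$\exp\{-\tfrac12\tau_1'\Sigma_i\tau_1+C|a_i|^2+C\lambda^3|a_i|^3\}.$$
For $\lambda|a_i|\le1$ this follows from the bound on their difference. For $\lambda|a_i|>1$ it follows from the first bound.

Consider a product that omits at most two indices and uses $\varphi_i$ or $\varphi_i^0$ at each of the others. Its modulus is at most
$$\Theta=C\min\big[1,\ \exp\{-\tfrac12\tau_1'\Sigma\tau_1+C\lambda^2\rho^{2/3}+C\lambda^3\rho\}\big].$$
Telescoping twice yields
$$\varphi=\prod_j\varphi_j^0+\sum_i(\varphi_i-\varphi_i^0)\prod_{j\ne i}\varphi_j^0+O(\Theta\lambda^6\rho^2).$$
Restoring the missing factor in $\prod_{j\neq i}$ costs $O(\Theta\lambda^5r_5)$. Hence $|\varphi-\varphi^E|\le C\Theta\lambda^6\ell$. In the region of (4.4) we have $\lambda\le C\langle\tau_1\rangle$, and so $\Theta\le Ce^{-c|\tau_1|^2}$.

In Case B′, let $c\sqrt n\le|\tau_1|\le K\sqrt n$. Then $\sum(\hat\varepsilon_i\tau_1'a_i)^2\ge c|\tau_1|^2$, while the indices with $|x_i|>X_0$ contribute at most $C|\tau_1|^2/X_0$. Take $X_0$ large. At least $cn$ indices then satisfy $|x_i|\le X_0$ and $c\le|\hat\varepsilon_i\tau_1'a_i|\le C$.

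Since $|v|\le Cn^{3/4}$, for these indices $\varphi_i=\mathbf E\exp(\mathrm i\hat\varepsilon_i\tau_1'a_iw_i)+O(n^{-1/4})$. The non-lattice assumption gives $|\varphi_i|\le1-c$. Thus $|\varphi|\le Ce^{-cn}$. The function $\varphi^E$ obeys the same bound, and (4.4) follows. ∎

Put $\chi(s,u)=\chi_0(|s|/2R)\chi_0(|u|/2\delta)$. Let $\nu_b$ be the law of $M(S,U)^{-1/2}\{N(S)+bZ\}$ weighted by $\chi(S,U)1(\max_i\alpha_i\le1)$. Its Fourier transform is
$$f(t)=\mathbf E[F_t(S,U);\max_i\alpha_i\le1],$$
where
$$F_t=\chi\,G_t(N,M),\qquad G_t(z,A)=\exp\{\mathrm it'A^{-1/2}z-\tfrac12b^2t'A^{-1}t\}.$$
Lemma 1 and the bound $\|k_T(\cdot+z)-k_T\|_1\le CT|z|$ give
$$\|(P_b-\nu_b)*k_T\|_1\le C(\ell+T\rho^3). \tag{4.5}$$

Let $\mathcal N\sim N(0,\Sigma)$ have density $\phi_\Sigma$, and put $\mathsf h=-\frac16\phi_\Sigma^{-1}\,\Gamma\cdot\partial^3\phi_\Sigma$. Define the Edgeworth density $\psi_b$ by
$$\widehat{\psi_b}(t)=\mathbf E\Big[G_t(\mathcal N,\Sigma)\Big\{1+\mathsf h(\mathcal N)+\frac{\mathrm i}2t'\Sigma^{-1/2}Q[\mathcal N,\mathcal N]\Big\}+\partial_AG_t(\mathcal N,\Sigma)\,\Gamma[\Sigma^{-1}\mathcal N]\Big]. \tag{4.6}$$
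Gaussian integration shows that
$$\widehat{\psi_b}(t)=e^{-t'(I+b^2\Sigma^{-1})t/2}\{1+\mathsf p(t)\}. \tag{4.7}$$
Here $\mathsf p$ is a polynomial of degree at most three. Its coefficients are linear in $(\Gamma,Q)$ and smooth in $(\Sigma,b^2)$.

**Lemma 3.** *There is $c_0>0$ such that, for $T=T_0:=c_0/\rho$,*
$$\|\nu_b*k_T-\psi_b\|_1+\|P_b*k_T-\psi_b\|_1\le C\ell .$$
*In Case B′ this also holds for $T=K\sqrt n$, for fixed $K\geq 1$ and large $n$, with $C$ depending on $K$.*

*Proof.* We have $\|\psi_b-\psi_b*k_T\|_1\le CT^{-2}\le C\ell$. By (4.1) and (4.5), it is enough to prove, for all $\gamma$ and $k$, that
$$|\partial^\gamma(f-\widehat{\psi_b})(t)|\le C\ell\langle t\rangle^{-k},\qquad|t|\le T. \tag{4.8}$$

*Step 1: an oscillatory integral.* Let $\mathcal F=M^{-1/2}N$. By Lemma 1, $\mathcal F=\mathcal O(1)$. Also $\partial_s\mathcal F-\Sigma^{-1/2}$ is as small as we please on $\Omega$, once $\delta$ and $\rho$ are small. Hence $c|t|\le|\nabla_s(t'\mathcal F)|\le C|t|$.

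Let $\mathsf w(s)=\sum_j\cosh s_j$. The derivatives of $\exp(-b^2t'A^{-1}t/2)$ in $(t,A)$ are bounded uniformly in $t$ and $b$. Therefore
$$\partial_t^\gamma F_t/\mathsf w=e^{\mathrm it'\mathcal F}\mathsf A,$$
where $\mathsf A$ is supported in $\Omega$ and each of its derivatives is $O(\langle s\rangle^{-k})$ for every $k$. For real $\tau,v$, put
$$I(\tau,v)=\iint e^{\mathrm i(t'\mathcal F-\tau's-v'u)}\mathsf A\,ds\,du .$$
Then $|I|\le C$. We claim that, for suitable constants $c_1,C_1$,
$$|I|\le C(1+|t|+|\tau|+|v|)^{-k} \tag{4.9}$$
outside the set $E_t=\{c_1|t|\le|\tau|\le C_1|t|,\ |v|\le|\tau|^{3/2}\}$.

Put $\Lambda=1+|t|+|\tau|$. Integration by parts in $u$ gives $|I|\le C(\langle t\rangle/|v|)^k$ for every $k$. This proves (4.9) when $|v|\ge\Lambda^{5/4}$.

Now let $|v|<\Lambda^{5/4}$. If $|\tau|\notin[c_1|t|,C_1|t|]$, the $s$-gradient of the phase has norm at least $c(|t|+|\tau|)$. Its higher derivatives are at most $C|t|\langle s\rangle^C$. Repeated integration by parts along this gradient gives $|I|\le C\Lambda^{-k}$ for every $k$. At the remaining points outside $E_t$ we have $|t|\asymp|\tau|$ and $|\tau|^{3/2}<|v|<\Lambda^{5/4}$, so all variables are bounded. This proves the claim.

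*Step 2: replacing the law of $(S,U)$.* Define
$$\mathcal E(F)=\mathbf E\big[\{1+\mathsf h(\mathcal N)\}F(\mathcal N,0)+\partial_uF(\mathcal N,0)\,\Xi[\Sigma^{-1}\mathcal N]\big].$$
Gaussian integration by parts gives $\mathcal E(e^{\mathrm i\tau's+\mathrm iv'u})=\varphi^E(\tau,v)$, also for complex $\tau$. Fourier inversion of $\partial_t^\gamma F_t/\mathsf w$ therefore yields
$$\big|\partial_t^\gamma\{f(t)-\mathcal E(F_t)\}\big|\le C\sum_{j,\pm}\iint|I(\tau,v)|\,\big|(\varphi-\varphi^E)(\tau\pm\mathrm ie_j,v)\big|\,d\tau\,dv .$$
On $E_t$ we use (4.4), which applies if $c_0$ is small. Outside $E_t$ we use (4.9) and the first bound of Lemma 2. The result is $O(\ell\langle t\rangle^{-k})$.

*Step 3: evaluating $\mathcal E(F_t)$.* Expand $G_t$ to first order, and $\partial_AG_t$ to order zero, along the segment from $(s,\Sigma)$ to $(N(s),M(s,0))$. The increment is $(\frac12Q[s,s]+\mathcal O(r_4),\,\mathcal O(r_4))$. Use also the last identity of Lemma 1(ii).

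Because $\rho^2\le\kappa r_4$, we obtain (4.6) with the cutoff $\chi(s,0)$ inserted, plus averages over $\vartheta\in[0,1]$ of integrals of the form
$$\int e^{\mathrm it'\mathcal F_\vartheta(s)}\,\langle t\rangle^2\mathcal O(r_4)\,\chi(s,0)\phi_\Sigma(s)\,ds .$$
Here $\mathcal F_\vartheta$ is the value of $A^{-1/2}z$ at a point of the segment, so it satisfies the same gradient bounds as $\mathcal F$. Integration by parts bounds these integrals, and their $t$-derivatives, by $Cr_4\langle t\rangle^{-k}$.

Removing the cutoff costs no more, since every Schwartz seminorm of $\{1-\chi(s,0)\}\phi_\Sigma$ is $O(r_4)$. This proves (4.8). ∎

**Lemma 4.** *For $T\ge1$ and every Borel set $B$, with constants independent of $T$,*
$$\|P_b-P_b*k_T\|_1\le C(\ell+e^{-cb^2T^2}),$$
$$|(P_b-P_b*k_T)(B)|\le C\ell+Ce^{-cb^2T^2}\int j_T\,|P_0*k_T| .$$

*Proof.* On $\mathcal G$, given the $\omega_i$, the pivot is $\mathsf H_0$ plus a $N(0,b^2\mathsf M^{-1})$ vector. The signed measure $\eta=N(0,b^2\mathsf M^{-1})*(\delta_0-k_T)$ has total mass zero. It satisfies
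$$|\eta|\{|z|\ge r\}\le Ce^{-cb^2T^2}(1+Tr)^{-3},\qquad r\ge0 .$$
For $bT\le1$ this is immediate from the tails of the two factors. For $bT>1$, it follows from (4.1) and
$$\widehat\eta(Tt)=e^{-b^2T^2t'\mathsf M^{-1}t/2}\{1-\chi_0(|t|)\},$$
every Schwartz seminorm of which is $O(e^{-cb^2T^2})$. Taking $r=0$ proves the first assertion.

If $|z|<\operatorname{dist}(x,\partial B)$, then $1_B(x+z)=1_B(x)$. Hence $|\eta(B-x)|\le Ce^{-cb^2T^2}j_T(x)$, and it remains to bound $\int j_T\,dP_0$.

Fix a symmetric Schwartz probability density whose Fourier transform is supported in $|t|\le1/2$. Let $\tilde k_T$ be its rescaling to $|t|\le T/2$. The inequality $j_T(x)\le(1+T|z|)^3j_T(x+z)$ implies $cj_T\le j_T*\tilde k_T\le Cj_T$. Since $\tilde k_T*k_T=\tilde k_T$,
$$\int j_T\,dP_0\le C\int(j_T*\tilde k_T)\,(P_0*k_T)\le C\int j_T\,|P_0*k_T| . \qquad∎$$

The last two lemmas concern frequencies of order $\sqrt n$ in Case O, under $n^{-1}\sum|x_i|^6=O(1)$. Then $\Sigma=L$, $\rho\asymp n^{-1/2}$ and $r_4\asymp n^{-1}$. By Lemma 1(i),
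$$Y:=(S,\sqrt n\,U)=\sum\varepsilon_i\tilde a_i,\qquad\sum|\tilde a_i|^2\le C,\qquad\max_i|\tilde a_i|\to0,$$
for non-random vectors $\tilde a_i$. Fix a large $K$ and put
$$T_1=K\sqrt n,\qquad\mathcal T=\{T_0/2\le|t|\le T_1\},\qquad q_b=\nu_b*(k_{T_1}-k_{T_0}),$$
$$\|q\|_*=\sup_x\langle x\rangle^{p+1}|q(x)|,\qquad V(\tau)=\sum\sigma_i^2\sin^2(\tau'a_i/2).$$
Only constants written $C_K$ may depend on $K$.

**Lemma 5.** *Let $nb^2\le(\log n)^2$, let $n$ be large, and write $\tau=L^{-1/2}t$. For all $\gamma,k$ and $|t|\le T_1$,*
$$|\partial^\gamma f(t)|\le C_Ke^{-b^2|\tau|^2/2}\{1+V(\tau)\}^{-k},\qquad\int_{|t|\le T_1}\{1+V(\tau)\}^{-p}dt\le C_K . \tag{4.10}$$
*Moreover,*
$$\|P_b-\psi_b\|_1\le C_K(\ell+\|q_b\|_*)+Ce^{-cK^2nb^2}, \tag{4.11}$$
$$\sup_{B\in\mathcal C_p}|(P_b-\psi_b)(B)|\le C_K\Big(\ell+\frac{\|q_b\|_*}{\sqrt n}\Big)+\frac{e^{-cK^2nb^2}}{\sqrt n}\Big(\frac CK+C_K\|q_0\|_*\Big). \tag{4.12}$$
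*In Case B′, (4.11) and (4.12) hold for all $b$, with $q_b$ and $q_0$ replaced by zero.*

*Proof.* Use the variable $z=(s,\sqrt n\,u)$. By Lemma 1, all $z$-derivatives of $\mathcal F-L^{-1/2}s$ and $M^{-1}-L^{-1}$ are $O(n^{-1/2}\langle z\rangle^C)$ on $\Omega$. Also $|M^{-1}-L^{-1}|\le Cn^{-1/2}\langle z\rangle$ there. Hence
$$\partial_t^\gamma F_t=e^{-b^2|\tau|^2/2}e^{\mathrm i\tau's}h(z),$$
where each derivative of $h$ is at most $C_K\langle z\rangle^C\exp\{C_Kn^{-1/2}(\log n)^2|z|\}$. For large $n$, the function $h/\sum_j\cosh z_j$ thus has Schwartz seminorms bounded by constants $C_K$.

Tilting by $e^{\pm Y_j}$ has a bounded normalizing constant. It leaves the $y_i$ independent, with variances at least $c\sigma_i^2$. Using $\sin^2\frac{x+y}2\ge\frac12\sin^2\frac x2-\frac{y^2}4$, we get
$$\big|\mathbf Ee^{\mathrm i\tau'S+\mathrm i\eta'Y\pm Y_j}\big|\le C\min\{1,e^{-cV(\tau)+C|\eta|^2}\}\le C\langle\eta\rangle^{2k}\{1+V(\tau)\}^{-k}.$$
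Integrating against the Fourier transform of $h/\sum_j\cosh z_j$ proves the first part of (4.10).

The function $\sqrt V$ is even and subadditive. For $|\tau|\le c\sqrt n$ we have $V(\tau)\ge\tau'L\tau/4-Cr_4|\tau|^4\ge c|\tau|^2$. Cover the domain of integration, in the variable $\tau$, by $C_K$ closed balls of diameter $c\sqrt n$. If $\tau_0$ minimizes $V$ on one of them, then on that ball
$$4V(\tau)\ge V(\tau-\tau_0)\ge c|\tau-\tau_0|^2 .$$
This proves the second part of (4.10).

By (4.5) and Lemma 3, $\|P_b*k_{T_1}-\psi_b-q_b\|_1\le C_K\ell$. Lemma 4 now gives (4.11).

The Fourier transform of $q_b$ is supported in $\mathcal T$. So $q_b=q_b*k^\circ$, where $k^\circ=k_{2T_1}-k_{T_0/2}$ has integral zero. As in Lemma 4, $|1_B*k^\circ|\le C_Kj_{T_0}$. For convex $B$, (4.2) therefore gives
$$|q_b(B)|\le C_Kn^{-1/2}\|q_b\|_*,\qquad\int j_{T_1}|P_0*k_{T_1}|\le\frac{C}{K\sqrt n}+C_K\Big(\frac{\|q_0\|_*}{\sqrt n}+\ell\Big).$$
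Together with Lemma 4, these prove (4.12). In Case B′, use Lemma 3 directly with $T=T_1$. ∎

**Lemma 6.** *Let $\delta_i=\delta_{in}$ be real numbers, and put $\xi_n=\sum\delta_i\varepsilon_i$.*

*(i) Suppose $|\mathbf Ee^{\mathrm i\xi_n}|\ge c$. There are a subsequence, a constant $c'\neq0$ and a centred Gaussian vector $(\xi,Y_\infty)$ such that, for all bounded continuous $F$,*
$$\mathbf E[e^{\mathrm i\xi_n}F(Y)]\to c'\,\mathbf E[e^{\mathrm i\xi}F(Y_\infty)] .$$
*The covariance matrix of $Y_\infty$ is the limit of that of $Y$.*

*(ii) If $\mathbf Ee^{\mathrm i\xi_n}\to0$, then $\mathbf E[e^{\mathrm i\xi_n}F(Y)]\to0$ for all such $F$.*

*Proof.* (i) Reducing $\delta_i$ modulo $2\pi$ changes $e^{\mathrm i\xi_n}$ by a non-random factor of modulus one, so assume $|\delta_i|\le\pi$. Let $\phi_i$ be the characteristic function of $\varepsilon_i$. Since $|\phi_i(x)|^2=1-4\sigma_i^2\sin^2(x/2)$, the hypothesis gives $|\phi_i(\delta_i)|\ge c$ and $\sum\sigma_i^2\delta_i^2\le C$.

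Fix $\eta$ and put $\eta_i=\eta'\tilde a_i$. Because $\mathbf E|\varepsilon_i|^3\le\sigma_i^2$, Taylor's formula gives
$$\frac{\phi_i(\delta_i+\eta_i)}{\phi_i(\delta_i)}=1-\sigma_i^2\delta_i\eta_i-\tfrac12\sigma_i^2\eta_i^2+O\big(\sigma_i^2|\eta_i|(\delta_i^2+\eta_i^2)\big).$$
We have $\max_i|\eta_i|\to0$ and $\sum\eta_i^2=O(1)$. The product of these ratios is therefore
$$\exp\Big(-\sum\sigma_i^2\delta_i\eta_i-\tfrac12\sum\sigma_i^2\eta_i^2\Big)+o(1).$$
Choose a subsequence along which the covariance matrix of $(\xi_n,Y)$, the value $\mathbf Ee^{\mathrm i\xi_n}$ and the factor of modulus one all converge. This proves (i) for $F(z)=e^{\mathrm i\eta'z}$. Tightness of $Y$ extends it to all bounded continuous $F$.

(ii) Suppose $|\mathbf Ee^{\mathrm i\xi_n+\mathrm i\eta'Y}|\ge c$ along a subsequence. Apply (i) to $\xi_n+\eta'Y$ with $F(z)=e^{-\mathrm i\eta'z}$. Then $\mathbf Ee^{\mathrm i\xi_n}$ has a non-zero limit point, a contradiction. Tightness again gives the general case. ∎

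### 4.3. Proof of Main Results

**Proof of Theorem 1.** By (4.7), $\|\psi_0-\Phi\|_1\le C\rho$. Lemma 3 and (4.2) then give $\int j_{T_0}|P_0*k_{T_0}|\le C\rho$ for $B\in\mathcal A_p$. In both cases O and B, Lemmas 3 and 4 yield
$$\|P_b-\psi_b\|_1\le C(\ell+e^{-cb^2/\rho^2}),\qquad\sup_{B\in\mathcal A_p}|(P_b-\psi_b)(B)|\le C(\ell+\rho e^{-cb^2/\rho^2}). \tag{4.13}$$

From now on, unstarred symbols refer to Case O, and $\Gamma^*,Q^*,\psi_b^*$ refer to Case B. On $\mathcal G$ we have $|\theta|\le C|S|$ and $|\hat\varepsilon_i-\varepsilon_i|\le|a_i||\theta|$. Hence
$$|\hat L-L|\le C\rho|S|,\qquad|\hat M-L|\le|U_0|+C\rho|S|,\qquad|Q^*-Q|\le Cr_4|S|,$$
$$|\Gamma^*-\Gamma|\le\Big|\sum(\varepsilon_i^3-\mathbf E\varepsilon_i^3)a_i^{\otimes3}\Big|+Cr_4|S| .$$
In particular, data in $\mathcal G$ fall under Case B. By (4.7),
$$\|\psi_b^*-\psi_b\|_1\le C\big\{(b^2+\rho)|\hat M-L|+|\Gamma^*-\Gamma|+|Q^*-Q|\big\}.$$
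The variables $|S|$, $|U_0|$ and the norm of the centred sum of cubes have expectations at most $C$, $Cr_4^{1/2}$ and $Cr_6^{1/2}$, respectively. Therefore
$$\mathbf E\big[\|\psi_b^*-\psi_b\|_1;\mathcal G\big]\le C(b^2r_4^{1/2}+r_6^{1/2}). \tag{4.14}$$
Part (a) follows from (4.13), (4.14) and $\mathbf P(\mathcal G^c)\le Cr_4$.

In (b) and (c) we have $\rho=O(n^{-1/2})$ and $\max_i|a_i|\to0$. Dominated convergence gives $\ell_n=o(n^{-1/2})$.

In (b), $r_4$ and $r_6^{1/2}$ are $O(n^{-1})$. So is $\ell_n$ when $\mathbf EG^{*4}<\infty$.

In (c), $r_6\le\rho\max_i|a_i|^3=o(n^{-1})$ and $r_4\le\rho\max_i|a_i|=o(n^{-2/3})$. Substituting these bounds in (a) completes the proof. ∎

**Proof of Theorem 2(a).** We may assume that $n$ is large. If $nb^2>(\log n)^2$, Theorem 1(b) suffices. Otherwise, fix $K$ so large that $cK^2\ge2\pi^2/X^2$ in (4.11) and (4.12). Let $t\in\mathcal T$ and $\tau=L^{-1/2}t$, so that $|\tau|\ge c\sqrt n$.

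If $|\tau|\le2\pi\sqrt n/X-n^{1/4}$, then $|\tau'a_i|\le2\pi-Xn^{-1/4}$. Hence $|\sin(\tau'a_i/2)|\ge cn^{-1/4}|\tau'a_i|$, and $V(\tau)\ge c\sqrt n$.

If instead $|\tau|>2\pi\sqrt n/X-n^{1/4}$, then $b^2|\tau|^2/2\ge2\pi^2nb^2/X^2-C$.

Thus (4.1) and (4.10), with $k=p+2$, give
$$\|q_b\|_*\le C\big(n^{-1}+e^{-2\pi^2nb^2/X^2}\big),\qquad\|q_0\|_*\le C .$$
Now apply (4.11) and (4.12) in Cases O and B′, and combine them with (4.14). ∎

**Proof of Theorem 2(b).** Let $n_1=\lceil n/p\rceil$. Outside an event of exponentially small probability, the first coordinate of $\check H_n$ is the pivot of the model $p=1$, $x_i=1$, with sample size $n_1$ and smoothing level $b_1=b\sqrt{n/n_1}$. We have $n_1b_1^2=nb^2$ and $b\le b_1\le\sqrt p\,b$. We shall vary only the first coordinate of $\beta$, so it suffices to treat this model, with $b$ bounded and with half-lines as the convex sets.

We use Le Cam's two-point method. Suppose that two parameter values are $O(n^{-1/2})$ apart. The two laws of the data then have Hellinger affinity bounded below. By the triangle inequality, the maximum risk is at least a constant times the distance between the two laws of $\check H_n$.

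*The first two terms.* Put $\eta=b^2/\sigma_1^2=4b^2\cosh^2(\beta/2)$. In this model $\Gamma=-2n^{-1/2}\sigma_1^3\sinh(\beta/2)$ and $Q=\Gamma/\sigma_1^4$, so (4.6) evaluates to
$$\widehat{\psi_b}(t)=e^{-(1+\eta)t^2/2}\Big\{1-\frac{\sinh(\beta/2)}{3\sqrt n}(1-3\eta)(\mathrm it)^3\Big\}.$$
Take the Schwartz functions $h_1(x)=\int\chi_0(t)\cos(tx)\,dt$ and $h_2(x)=\int t\chi_0(t)\sin(tx)\,dt$. They satisfy $h_j*k_{T_0}=h_j$. By Lemma 3, uniformly in $\beta\in[1,2]$ and $b$,
$$\mathbf E_\beta h_1(\check H_n)=\int\chi_0(t)e^{-(1+\eta)t^2/2}dt+O(n^{-1}),$$
$$\mathbf E_\beta h_2(\check H_n)=\frac{\sinh(\beta/2)}{3\sqrt n}(1-3\eta)\int t^4\chi_0(t)e^{-(1+\eta)t^2/2}dt+O(n^{-1}).$$
Compare $\beta=1$ with $\beta=1+\Lambda/\sqrt n$, for large $n$. If $b^2\ge n^{-1/2}$, the first expectation changes by at least $(c\Lambda-C)b^2n^{-1/2}$. If $b^2<n^{-1/2}$, the second changes by at least $(c\Lambda-C)n^{-1}$. The constants do not depend on $\Lambda$.

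Fix $\Lambda$ large. Since $\|h_j'\|_1\le C$, the Kolmogorov distance between the two laws is at least $c(n^{-1}+b^2n^{-1/2})$.

*The third term.* We may assume $e^{-2\pi^2nb^2}\ge1/n$. Compare the success probabilities $\mu^{(j)}=\frac12+\frac j{2n}$ for $j=0,1$. Put
$$t=\pi\sqrt n,\qquad h(x)=e^{\mathrm itx-x^2/2},\qquad W=2\sqrt n(\bar y-\mu^{(j)}).$$
Then $e^{\mathrm itW}=(-1)^{n+j}$. By Hoeffding's inequality, $|W|\le n^{1/10}$ except with probability at most $2e^{-n^{1/5}/2}$. On this event,
$$\hat L=\hat M=\bar y(1-\bar y)=\tfrac14\{1+O(n^{-4/5})\},\qquad\mathsf H_0=W\{1+O(n^{-4/5})\}.$$
Put $s^2=b^2/\hat M=O(n^{-1}\log n)$. Integrating out $Z$ gives, uniformly on the same event,
$$\frac1{\sqrt{1+s^2}}\exp\Big\{\frac{2\mathrm it\mathsf H_0-\mathsf H_0^2-t^2s^2}{2(1+s^2)}\Big\}=(-1)^{n+j}e^{-2\pi^2nb^2}e^{-W^2/2}\{1+o(1)\}.$$
Since $W$ is asymptotically standard normal,
$$\mathbf E_jh(\check H_n)=(-1)^{n+j}e^{-2\pi^2nb^2}\{2^{-1/2}+o(1)\}.$$
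The two values have opposite signs, while $|h|\le1$ and $\|h'\|_1\le C\sqrt n$. The total variation distance is therefore at least $ce^{-2\pi^2nb^2}$, and the Kolmogorov distance is at least $cn^{-1/2}e^{-2\pi^2nb^2}$. Taking the larger of the two lower bounds proves (b). ∎

**Proof of Theorem 3.** Let $\Delta_n^\circ=\sup_{B\in\mathcal C_p}|(P_b-\psi_b)(B)|$ in Case O. This quantity is non-random.

Apply (4.12) in Case B′, letting $n\to\infty$ and then $K\to\infty$. On $\mathcal G$, the Bootstrap law is within $o(n^{-1/2})$ of $\psi_b^*$ over convex sets. By (4.14),
$$\Delta_n(\mathcal C_p)=\Delta_n^\circ+o_p(n^{-1/2}).$$
We must therefore show that $\sqrt n\Delta_n^\circ\to0$ if and only if (3.1) holds.

Passing to subsequences, we may suppose that $L\to L_\infty$, that $\sqrt nQ$ converges, and that $nb^2\to\sigma^2\in[0,\infty]$. If $\sigma=\infty$, both statements hold, the first by (4.13). So let $\sigma<\infty$. Then (3.1) says that $\mathbf Ee^{\mathrm i\tau_n'S}\to0$ whenever $|\tau_n|\asymp\sqrt n$.

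Suppose that $\tau_n/\sqrt n\to\bar\tau\ne0$, and put $t_n=L^{1/2}\tau_n$. By Lemma 1 and the tightness of $Y$,
$$t_n'\check H_n=\tau_n'S+\Pi(Y)+\sigma\bar\tau'Z+o_p(1),\qquad\check H_n=L_\infty^{-1/2}S+o_p(1).$$
Here $\Pi(s,w)$ is a fixed quadratic form in $s$ plus a fixed bilinear form in $(s,w)$. Thus, for bounded continuous $h$,
$$\int e^{\mathrm it_n'x}h(x)P_b(dx)=e^{-\sigma^2|\bar\tau|^2/2}\,\mathbf E\big[e^{\mathrm i\tau_n'S+\mathrm i\Pi(Y)}h(L_\infty^{-1/2}S)\big]+o(1). \tag{4.15}$$
By Lemma 1(iii) and (iv), the same holds with $\nu_b$ in place of $P_b$.

*Sufficiency.* Assume (3.1) and fix $K$. Lemma 6(ii) and (4.15), with $h=1$, show that $\sup_{\mathcal T}|f|\to0$. By (4.10),
$$\sup_x|q_b(x)|\le C\sup_{\mathcal T}|f|^{1/2}\int_{\mathcal T}|f|^{1/2}\to0,\qquad\langle x\rangle^{2p+2}|q_b(x)|\le C_K .$$
Taking the geometric mean of these bounds gives $\|q_b\|_*\to0$. The same argument gives $\|q_0\|_*\to0$. Now (4.12) yields $\limsup\sqrt n\Delta_n^\circ\le C/K$, and $K$ is arbitrarily large.

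*Necessity.* If (3.1) fails, then along a subsequence there are $\tau_n$ as above with $|\mathbf Ee^{\mathrm i\tau_n'S}|\ge c$. By Lemma 6(i), along a further subsequence, (4.15) converges to a non-zero constant times
$$\mathbf E\big[e^{\mathrm i\xi+\mathrm i\Pi(Y_\infty)}h(L_\infty^{-1/2}S_\infty)\big],$$
where $S_\infty\sim N(0,L_\infty)$ is the first block of $Y_\infty$.

Given $S_\infty=s$, the variable $\xi+\Pi(Y_\infty)$ is Gaussian, with mean and variance continuous in $s$. Its conditional characteristic function is therefore continuous in $s$ and never zero. Hence the limit is non-zero for some smooth, compactly supported $h$.

Put $h_n(x)=e^{\mathrm it_n'x}h(x)$. Integration by parts gives $\int h_n\psi_b\to0$, so $|\int h_n\,d(P_b-\psi_b)|\ge c$ for large $n$. Choose orthonormal coordinates with first axis along $t_n$. Integrating by parts once in each coordinate, and using the convexity of orthants, we obtain
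$$c\le\|\partial_1\cdots\partial_ph_n\|_1\,\Delta_n^\circ\le C\sqrt n\,\Delta_n^\circ .$$
Thus $\sqrt n\Delta_n^\circ$ does not tend to zero. ∎

## 5. Conclusion

The error of PEBBLE has three sources. Estimating third order quantities costs $n^{-1}$, estimating the covariance of the added noise costs $b_n^2n^{-1/2}$, and the lattice effect decays exponentially in $nb_n^2$. In the worst case none of the three can be improved by any method. The optimal rate $n^{-1}$ is reached with noise variance of order $n^{-1}\log n$, and for a given design condition (3.1) says exactly when second order correctness holds over convex sets.

Our results concern the law of the full vector pivot in fixed dimension. Growing dimension and the coverage probabilities of componentwise intervals are not treated here.

## References

Babu, G. J. and Singh, K. (1989). A note on Edgeworth expansions for the lattice case. *J. Multivariate Anal.* **30**, 27–33.

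Bai, Z. D. and Rao, C. R. (1991). Edgeworth expansion of a function of sample means. *Ann. Statist.* **19**, 1295–1315.

Bhattacharya, R. N. and Ranga Rao, R. (1986). *Normal Approximation and Asymptotic Expansions.* Krieger.

Bloznelis, M. and Putter, H. (2003). Second-order and bootstrap approximation to Student's $t$-statistic. *Theory Probab. Appl.* **47**, 300–307.

Bobkov, S. G. and Marsiglietti, A. (2019). Local limit theorems for smoothed Bernoulli and other convolutions. arXiv:1901.02984.

Choudhury, M. and Das, D. (2026). High dimensional Gaussian and Bootstrap approximations in generalized linear models. arXiv:2601.09925.

Claeskens, G., Aerts, M. and Molenberghs, G. (2003). A quadratic bootstrap method and improved estimation in logistic regression. *Statist. Probab. Lett.* **61**, 383–394.

Das, D. and Das, P. (2020). On second order correctness of Bootstrap in logistic regression. arXiv:2007.01615.

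Esseen, C.-G. (1945). Fourier analysis of distribution functions. *Acta Math.* **77**, 1–125.

Fahrmeir, L. and Kaufmann, H. (1985). Consistency and asymptotic normality of the maximum likelihood estimator in generalized linear models. *Ann. Statist.* **13**, 342–368.

Götze, F. and Hipp, C. (1978). Asymptotic expansions in the central limit theorem under moment conditions. *Z. Wahrsch. Verw. Gebiete* **42**, 67–87.

Hall, P. (1987). Edgeworth expansion for Student's $t$ statistic under minimal moment conditions. *Ann. Probab.* **15**, 920–931.

Kong, F. and Levin, B. (1996). Edgeworth expansions for the conditional distributions in logistic regression models. *J. Statist. Plann. Inference* **52**, 109–129.

Lahiri, S. N. (1993). Bootstrapping the Studentized sample mean of lattice variables. *J. Multivariate Anal.* **45**, 247–256.

Singh, K. (1981). On the asymptotic accuracy of Efron's bootstrap. *Ann. Statist.* **9**, 1187–1195.
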